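\documentclass[letterpaper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Reg}{\mathrm{Reg}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title{Memoryless no-regret learning is mirror ascent}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which learning rules have no regret when their only state is the action currently played. A rule may be randomised and nonlinear in the payoffs; we ask only that it have a continuous limit as its step size vanishes. We prove that, in the interior of the action set, the limit of every such no-regret rule is mirror ascent for a strictly convex regulariser. No differentiability, metric or potential is assumed. The regulariser is recovered from the worst-case future regret of the rule. If it is smooth and nondegenerate up to the boundary, then the behaviour at the boundary is forced as well.

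It follows that every non-Hessian variant of natural gradient, mirrorless mirror descent or reparametrised gradient descent has linear regret at small step sizes, as does softmax policy gradient with three or more actions. We also characterise the replicator dynamics by the absence of regret and invariance under merging identical actions. Finally, no rule in our class has no swap regret on $n\geq3$ actions. Among smooth learners with an internal state and a nondegenerate response to payoffs, avoiding swap regret takes a state of dimension at least $n(n-1)/2$, which is tight up to a factor of two.
\end{abstract}

\tableofcontents

\section{Introduction}

A learner repeatedly picks a point $x^t$ in a compact convex set $K$ and earns $\ip{g^t}{x^t}$, where an adversary chooses $g^t$. We call its rule \emph{memoryless} if the next action depends only on $x^t$ and $g^t$. Gradient ascent and multiplicative weights are memoryless and have no regret. Both are instances of mirror ascent, known as mirror descent when one works with losses. We ask whether any other memoryless rule has no regret. Versions of this question arise in three areas.

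\vspace{8pt}\noindent\textbf{Geometry without a mirror map.}
Mirror ascent follows the payoff gradient in a Riemannian metric that is the Hessian of a convex function. Gunasekar, Woodworth and Srebro \cite{GWS21} extend the method to arbitrary metrics, and ask for non-Hessian metrics that lead to new algorithms and analyses. Ghai, Lu and Hazan \cite{GLH22} bound the regret of reparametrised gradient descent when the induced metric is Hessian, and leave the necessity of this hypothesis open. A recent example \cite{BKP26} shows that the hypothesis cannot simply be dropped. This does not tell us which non-Hessian rules, if any, keep a regret guarantee.

\vspace{8pt}\noindent\textbf{Evolutionary dynamics \& passivity.}
The standard dynamics of evolutionary game theory are memoryless, and many are nonlinear in the payoffs \cite{San10}. Cheung and Piliouras \cite{CP21} ask which dynamics share the bounded regret of follow-the-regularised-leader (FTRL). They characterise the lossless ones among dynamics whose state is the cumulative payoff. Outside that class there are sufficient conditions, and examples of particular dynamics that fail \cite{APS25}, but no classification.

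\vspace{8pt}\noindent\textbf{Swap regret \& memory.}
The classical algorithm for swap regret on $n$ actions stores about $n^2$ numbers \cite{BM07}. Gradient ascent stores only its action, and yet it controls many action-dependent deviations \cite{Ahu24,CDL25,SFJ26}. One may hope that a better memoryless rule controls all of them.

\subsection{Our results \& contributions}

We answer the question for all memoryless algorithms with a continuous-time limit, in the sense of Definition \ref{def:limit}. Let $\Omega$ be the relative interior of $K$, and let $\pi$ be the orthogonal projection onto the directions parallel to $K$. The limit is \emph{responsive} if no point of $\Omega$ is at rest under a payoff vector $g$ with $\pi g\neq0$.

\begin{theorem}\label{thm:main}
Consider a memoryless algorithm with a continuous-time limit $\Phi$.
\begin{enumerate}
\item If the algorithm is no-regret, then there is a strictly convex $C^1$ function $\varphi:\Omega\to\R$, unique up to an affine function, such that every trajectory of $\Phi$ in $\Omega$ satisfies
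\begin{equation}\label{eq:mirror}
\nabla\varphi(x(\tau))=\nabla\varphi(x(0))+\int_0^\tau \pi g(s)\,ds.
\end{equation}
\item If $\Phi$ is responsive and no such $\varphi$ exists, then there are $c\in\Omega$ and $\kappa,C,\eta_0>0$ with the following property. For every step size $\eta\leq\eta_0$ and every initial action, some adversary forces
\[
\E\sum_{t=0}^{T-1}\ip{g^t}{c-x^t}\ \geq\ \kappa T-C/\eta\qquad\text{for all }T.
\]
\end{enumerate}
\end{theorem}

Equation (\ref{eq:mirror}) is continuous-time mirror ascent. It says that the learner responds only to cumulative payoffs, and does so through the gradient of a convex function. Neither property is assumed. The theorem holds whatever the algorithm does at the boundary. If the limit also exists there, and $\varphi$ is smooth and nondegenerate up to the boundary, then the limit is \emph{projected} mirror ascent (Proposition \ref{prop:boundary}).

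For differential equations we obtain an equivalence (Corollary \ref{cor:ode}). A bounded, locally Lipschitz dynamics $\dot x=F(x,g)$ that preserves $\Omega$ has no regret if and only if
\[
F(x,g)=(\nabla^2\varphi(x))^{-1}\pi g
\]
for some $\varphi$ with positive definite Hessian. Thus, as far as worst-case online guarantees are concerned, the question of \cite{GWS21} has a negative answer. Likewise, the hypothesis of \cite{GLH22} is necessary for \emph{each} reparametrisation. Requiring in addition that identical actions can be merged leaves only the replicator dynamics (Corollary \ref{cor:replicator}).

Swap regret is different. With $n\geq3$ actions no memoryless algorithm with a limit avoids it (Theorem \ref{thm:swap}). In a natural class of smooth learners with an internal state, the least state dimension that suffices lies between $n(n-1)/2$ and $n(n-1)$ (Theorem \ref{thm:registers}).

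\subsection{Technical summary of main result \& overview}

The first step turns an asymptotic guarantee into an exact one. Suppose that a learner starting at $c$ can be made to have positive regret against $c$ itself. The adversary can repeat this whenever the learner is near $c$. At all other times it can point the payoff vector towards $c$, which also adds regret against $c$. Since the learner has no memory, the total regret is linear. So the limit of a no-regret rule satisfies
\begin{equation}\label{eq:passive}
\int_0^\tau\ip{g(s)}{x(s)-x(0)}\,ds\geq0
\end{equation}
along every trajectory that starts in $\Omega$. We call this property \emph{passivity}.

The second step shows that passivity is rigid. Let $D(u,x)$ be the largest regret against $u$ that can still be extracted from the state $x$. It is a potential: along any trajectory it drops by at least the regret incurred. We show that it drops by \emph{exactly} that amount. A short piece of trajectory starting at $c$ can be almost closed into a loop whose regret against $c$ is negligible compared with the duration of the piece. The regret of the loop is affine in the comparator, and is essentially non-positive for comparators near $c$. It is therefore negligible for every comparator.

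Consequently the convex function $D(\cdot,x)$ changes only by affine functions as $x$ moves. This makes $D$ a Bregman divergence, and (\ref{eq:mirror}) follows. Brouwer's fixed point theorem and invariance of domain take the place of the derivatives that we do not have.

\begin{center}
\begin{tabular}{p{10cm}l}
\hline\hline
No regret implies passivity and responsiveness & Proposition \ref{prop:passive}\\
The potential is never dissipated & Proposition \ref{prop:lossless}\\
Passive and responsive dynamics are mirror ascent & Theorem \ref{thm:rigid}\\
Behaviour at the boundary & Proposition \ref{prop:boundary}\\
\hline
Differential equations, and the replicator dynamics & Corollaries \ref{cor:ode}, \ref{cor:replicator}\\
Swap regret without and with memory & Theorems \ref{thm:swap}, \ref{thm:registers}\\
\hline\hline
\end{tabular}
\end{center}

\subsection{Related work}

Mirror descent is due to \cite{NY83}, and its bounded regret in continuous time is well known \cite{KM17,MPP18}. Its universality in the sense of \cite{SST11} means that some regulariser attains nearly optimal regret. That result does not restrict which other algorithms have no regret.

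The closest geometric result is by Alvarez, Bolte and Brahic \cite{ABB04}. They prove that a $C^1$ Riemannian metric is Hessian exactly when all the fields $x\mapsto x-u$ are gradients in it. Ahunbay \cite{Ahu24} shows that projected gradient ascent has no regret against tangent gradient fields, and that a cycling adversary forces linear regret against non-conservative fields. Soleymani, Farina and Jaillet \cite{SFJ26} develop this dichotomy for mirror descent and FTRL. These last two papers fix the algorithm and classify the deviations.

For smooth Riemannian gradient flows, the necessity of a Hessian metric can be obtained by combining \cite{ABB04} with such a cycling argument. That route needs a rule that is linear in the payoffs, so that it can be driven along any prescribed loop and back. A general rule offers no such control, and establishing it is the main work of our proof. We do use the circulation argument of \cite{Ahu24,SFJ26} in Theorem \ref{thm:swap}.

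The function $D$ is the available storage of Willems \cite{Wil72}. Passivity is connected with regret in \cite{CP21,APS25}. If $x$ is read as stress and $g$ as strain rate, then (\ref{eq:passive}) has the form of Drucker's stability postulate \cite{Dru51}. Work inequalities are classically used in mechanics to derive a potential for a smooth law that is linear in the strain rate \cite{Ber60}.

\section{Basics of Memoryless Learning \& Notions of Regret}

Let $K\subseteq\R^n$ be compact and convex, with at least two points. Write $\Omega$ for its relative interior, $E$ for the linear span of $K-K$, $d=\dim E$, and $\pi$ for the orthogonal projection onto $E$. Payoff vectors lie in the closed Euclidean unit ball $\B$ of $\R^n$. The closed ball $B(x,\rho)$, neighbourhoods, gradients and Hessians are taken relative to the affine hull of $K$. The Bregman divergence of $\varphi$ is
\[
D_\varphi(u,x)=\varphi(u)-\varphi(x)-\ip{\nabla\varphi(x)}{u-x}.
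\]

\begin{definition}\label{def:alg}
A \textbf{memoryless algorithm} specifies a map or a Markov kernel from $K\times\B$ to $K$ for each step size $\eta$ in a set of positive numbers accumulating at $0$. In round $t$ the adversary sees $x^0,\dots,x^t$ and chooses $g^t$. The next action $x^{t+1}$ is then generated from $(x^t,g^t)$. We write $\Reg_T(u)=\sum_{t<T}\ip{g^t}{u-x^t}$.

The algorithm is \textbf{no-regret} if for all $x^0\in\Omega$, $u\in K$ and $\epsilon>0$ there are $\eta_0,\tau_0>0$ such that $\E\,\Reg_T(u)\leq\epsilon T$ against every adversary, whenever $\eta\leq\eta_0$ and $\eta T\geq\tau_0$.
\end{definition}

The usual bound $O(1/\eta+\eta T)$ is more than enough. An algorithm defined only on $\Omega$ may be extended to $K$ arbitrarily. Against a deterministic algorithm, the adversary can fix its payoff sequence in advance.

\begin{definition}\label{def:limit}
Let $S$ be $\Omega$ or $K$. A \textbf{dynamics} $\Phi$ on $S$ consists of a local semiflow for each $g\in\B$. That is, there is a lifetime $\zeta^g:S\to(0,\infty]$ such that $\{(s,x):0\leq s<\zeta^g(x)\}$ is open in $[0,\infty)\times S$, and a continuous map $(s,x)\mapsto\Phi^g_s(x)\in S$ on this set, with
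\[
\Phi^g_0(x)=x,\qquad \zeta^g(\Phi^g_s(x))=\zeta^g(x)-s,\qquad \Phi^g_{r+s}=\Phi^g_r\circ\Phi^g_s.
\]
It is \textbf{complete} if all lifetimes are infinite.

An algorithm has the \textbf{limit} $\Phi$ if the following holds for all $g\in\B$, $x\in S$, $\tau<\zeta^g(x)$, all step sizes $\eta_k\to0$, and all $x_k\to x$ in $S$. The iterates started at $x_k$, with step size $\eta_k$ and constant payoff vector $g$, satisfy
\[
\max_{t\leq\tau/\eta_k}\|x^t-\Phi^g_{t\eta_k}(x)\|\to0\quad\text{in probability.}
\]
\end{definition}

Lifetimes are bounded below on compact subsets of $S$, so a trajectory cannot cease to exist while it stays in such a set. We require no continuity in $g$. The choice $S=\Omega$ imposes nothing at the boundary.

\begin{example}\label{ex:limit}
Suppose that, locally uniformly in $x^t\in\Omega$, the increments are almost surely $O(\eta)$ and
\[
\E[x^{t+1}-x^t\mid x^t,g^t]=\eta F(x^t,g^t)+o(\eta),
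\]
where each $F(\cdot,g)$ is locally Lipschitz. By the inequalities of Doob and Gronwall, the algorithm has as its limit on $\Omega$ the solutions of $\dot x=F(x,g)$; see \cite{Ben99}. This includes rules that use bandit feedback.
\end{example}

A \textbf{signal} $\gamma$ is a finite list of payoff vectors $g_j$ with durations $\tau_j\geq0$. We identify it with a right-continuous step function $g(s)$ on an interval of length $\tau=\sum_j\tau_j$. It is \textbf{admissible} from $x$ if the resulting trajectory $x(s)$ exists up to time $\tau$. We then write $x\cdot\gamma=x(\tau)$. For a continuous field $f:K\to E$, put
\[
Y(\gamma)=\int_0^\tau\pi g(s)\,ds,\qquad R_f(x,\gamma)=\int_0^\tau\ip{g(s)}{f(x(s))}\,ds.
\]
When $f(x)=u-x$ we write $R_u$. This is affine in $u$, with linear part $Y(\gamma)$. A given signal is admissible from an open set of points, on which $x\cdot\gamma$ and $R_f(x,\gamma)$ are continuous.

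\begin{definition}
A dynamics is \textbf{passive} if $R_c(c,\gamma)\leq0$ for every $c\in\Omega$ and every signal admissible from $c$. It is \textbf{responsive} if no point of $\Omega$ is at rest under any $\Phi^g$ with $\pi g\neq0$. It is \textbf{mirror ascent} if (\ref{eq:mirror}) holds along all trajectories in $\Omega$, for some strictly convex $C^1$ function $\varphi$ on $\Omega$.
\end{definition}

\section{From No Regret to Passivity}

Fix an algorithm with a limit $\Phi$. To \emph{play} a signal means to present each $g_j$ for $\lfloor\tau_j/\eta\rfloor$ rounds.

\begin{lemma}\label{lem:track}
Let $\gamma$ be admissible from every point of a compact set $Q\subseteq S$, and let $f:K\to E$ be continuous. When $\gamma$ is played,
\[
\eta\,\E\sum_t\ip{g^t}{f(x^t)}\to R_f(x^0,\gamma)\quad\text{as }\eta\to0,
\]
uniformly in $x^0\in Q$.
\end{lemma}

\begin{proof}
Definition \ref{def:limit} concerns all sequences $x_k\to x$ and $\eta_k\to0$. Hence, for each $\epsilon>0$, all starting points in some neighbourhood of $x$ and all small $\eta$ give iterates that stay within $\epsilon$ of the trajectory of $x$, with probability at least $1-\epsilon$. Choose these neighbourhoods for the pieces of $\gamma$ from last to first, and apply the Markov property. It follows that the iterates from $x_k$ track the trajectory of $(x,\gamma)$ in probability.

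The rescaled sums are bounded and approximate Riemann sums, so their expectations tend to $R_f(x,\gamma)$. This holds along every sequence $x_k\to x$, and $R_f(\cdot,\gamma)$ is continuous on the compact set $Q$. The convergence is therefore uniform.
\end{proof}

The next lemma lets the adversary repeat a profitable signal even though it may be unable to steer the learner.

\begin{lemma}\label{lem:repeat}
Let $f:K\to E$ be continuous and $Q\subseteq\Omega$ compact, with $\|f\|\geq\epsilon>0$ on $K\setminus Q$. Suppose that $\gamma$ is admissible and $R_f(x,\gamma)>0$ for every $x\in Q$. Then there are $\kappa,C,\eta_0>0$ such that, for every $\eta\leq\eta_0$ and $x^0\in K$, some adversary forces
\[
\E\sum_{t<T}\ip{g^t}{f(x^t)}\geq\kappa T-C/\eta\qquad\text{for all }T.
\]
\end{lemma}

\begin{proof}
Let $\tau$ be the duration of $\gamma$, and $\delta=\min_QR_f(\cdot,\gamma)>0$. The adversary works in phases. If the current action $x$ is outside $Q$, the phase is a single round with payoff vector $f(x)/\|f(x)\|$. This adds at least $\epsilon$ to the sum. If $x\in Q$, the adversary plays $\gamma$. This takes at most $\tau/\eta$ rounds and, by Lemma \ref{lem:track}, adds at least $\delta/(2\eta)$ in conditional expectation when $\eta$ is small.

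So each phase adds, in conditional expectation, at least $\kappa=\min\{\epsilon,\delta/(2\tau)\}$ times its length. The phases that begin before round $T$ last at least $T$ rounds in total, so together they contribute at least $\kappa T$ in expectation. At most $\tau/\eta$ of their rounds come at or after round $T$. Discarding those rounds costs at most $\tau\max_K\|f\|/\eta$.
\end{proof}

\begin{proposition}\label{prop:passive}
If $\Phi$ is not passive, then the lower bound in Theorem \ref{thm:main}(2) holds. If the algorithm is no-regret, then $\Phi$ is passive and responsive.
\end{proposition}

\begin{proof}
Suppose that $R_c(c,\gamma)>0$ with $c\in\Omega$. By continuity, $R_c(x,\gamma)>0$ for all $x$ in a small ball $Q=B(c,\epsilon)\subseteq\Omega$. Apply Lemma \ref{lem:repeat} with $f(x)=c-x$. This proves the first claim, and shows that a no-regret algorithm has a passive limit.

Now suppose that $x\in\Omega$ is at rest under $g$, with $\pi g\neq0$. Choose $\rho>0$ with $u=x+\rho\pi g\in K$. Start at $x$ and present $g$ for $T=\lfloor\tau/\eta\rfloor$ rounds. For every fixed $\tau>0$, Lemma \ref{lem:track} gives $\E\,\Reg_T(u)/T\to\rho\|\pi g\|^2$ as $\eta\to0$. So the algorithm is not no-regret.
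\end{proof}

\section{Rigidity of Passive Dynamics}

Throughout this section $\Phi$ is a passive and responsive dynamics on $S$. Its \textbf{available regret} is
\[
D(u,x)=\sup\{R_u(x,\gamma):\gamma\text{ admissible from }x\},\qquad u\in K,\ x\in S.
\]

\begin{theorem}\label{thm:rigid}
The dynamics $\Phi$ is mirror ascent, for a regulariser $\varphi$ that is unique up to an affine function. Moreover $D=D_\varphi$ on $\Omega\times\Omega$. For every $u\in\Omega$ and every trajectory in $\Omega$,
\begin{equation}\label{eq:exact}
R_u(x,\gamma)=D_\varphi(u,x)-D_\varphi(u,x\cdot\gamma).
\end{equation}
\end{theorem}

\subsection{The available regret}

\begin{lemma}\label{lem:basic}
The function $D$ takes values in $[0,\infty]$, is convex in $u$, and is jointly lower semicontinuous. It satisfies $D(x,x)=0$ for $x\in\Omega$, and $D(u,x)>0$ for $u\neq x$. For every admissible signal,
\begin{equation}\label{eq:dissipation}
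R_u(x,\gamma)+D(u,x\cdot\gamma)\leq D(u,x).
\end{equation}
\end{lemma}

\begin{proof}
The empty signal gives $D\geq0$. Each $R_u(x,\gamma)$ is affine in $u$, and jointly continuous on the open set where it is defined. This gives convexity and lower semicontinuity. Passivity says that $D(x,x)=0$ on $\Omega$. If $u\neq x$, a short constant signal in the direction $u-x$ has positive regret against $u$. Concatenating signals gives (\ref{eq:dissipation}).
\end{proof}

By (\ref{eq:dissipation}), if $D(u,\cdot)$ is finite at one point of a trajectory, then it is finite at all later points. We need finiteness for comparators on every side of the current action.

\begin{lemma}\label{lem:finite}
For each $x\in\Omega$, the function $D(\cdot,x)$ is finite on a neighbourhood of $x$.
\end{lemma}

\begin{proof}
Fix a unit vector $g\in E$, and $\rho>0$ with $B(x,2\rho)\subseteq\Omega$. Choose $\tau>0$ so that $\Phi^g_s(z)$ exists and lies within $\rho$ of $z$ for all $z\in B(x,\rho)$ and $s\leq\tau$. The continuous map $z\mapsto x+z-\Phi^g_\tau(z)$ sends $B(x,\rho)$ into itself. By Brouwer's theorem it has a fixed point $z$, and then $\Phi^g_\tau(z)=x$.

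Write $z_s=\Phi^g_s(z)\in\Omega$. Apply (\ref{eq:dissipation}) from $z_r$, with comparator $z_r$. For $0\leq r<r'\leq\tau$ this gives
\[
D(z_r,z_{r'})\leq\int_r^{r'}\ip{g}{z_s-z_r}\,ds.
\]
In particular $D(z,x)<\infty$.

Suppose that some $r<\tau$ maximises $s\mapsto\ip{g}{z_s}$ on $[0,\tau]$. Then the integral is non-positive for every $r'\in(r,\tau]$, so $z_{r'}=z_r$ by Lemma \ref{lem:basic}. Thus $z_r$ is at rest under $g$, contrary to responsiveness. So $\tau$ is the only maximiser, and $\ip{g}{z-x}<0$.

The convex set $\{u:D(u,x)<\infty\}$ therefore contains $x$ and, for every unit $g\in E$, a point $z$ with $\ip{g}{z-x}<0$. By the supporting hyperplane theorem, $x$ is in its interior.
\end{proof}

Next, the learner can be brought back towards a nearby point at no cost in regret against that point.

\begin{lemma}\label{lem:return}
Suppose that $B(x,2\rho)\subseteq\Omega$. There is $\delta>0$ with the following property. If $c\in B(x,\rho)$ and $c'\in\Omega$ satisfy $\|c'-c\|<\rho$ and $D(c,c')<\delta$, then there are signals $\beta_k$, admissible from $c'$, with
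\[
R_c(c',\beta_k)\geq0\qquad\text{and}\qquad c'\cdot\beta_k\to c.
\]
\end{lemma}

\begin{proof}
Let $\delta$ be the minimum of $D(c,z)$ over the compact set of pairs in $\Omega\times\Omega$ with $c\in B(x,\rho)$ and $\|z-c\|=\rho$. It is positive by Lemma \ref{lem:basic}.

Call an admissible signal from $c'$ \emph{safe} if each of its initial segments has non-negative regret against $c$. Along a safe signal, (\ref{eq:dissipation}) gives $D(c,\cdot)<\delta$. Its trajectory therefore stays inside $B(c,\rho)$.

Let $M\leq D(c,c')$ be the supremum of the regret against $c$ over safe signals. Choose safe signals $\beta_k$ whose regrets tend to $M$. Passing to a subsequence, their endpoints tend to some $z\in B(c,\rho)$. Suppose that $z\neq c$, and consider the constant payoff vector $(c-z)/\|c-z\|$. For a fixed positive time, and from every point near enough to $z$, it adds regret against $c$ at rate at least $\|c-z\|/2$. For large $k$, appending it to $\beta_k$ gives a safe signal with regret above $M$. This is impossible, so $z=c$.
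\end{proof}

\subsection{Absence of dissipation}

\begin{proposition}\label{prop:lossless}
For each $x\in\Omega$ there is $\rho>0$ such that, if the trajectory of $(x,\gamma)$ stays in $B(x,\rho)$, then
\[
R_u(x,\gamma)+D(u,x\cdot\gamma)=D(u,x)\qquad\text{for all }u\in K.
\]
\end{proposition}

\begin{proof}
By Lemma \ref{lem:finite}, choose $\rho$ so that $B(x,2\rho)\subseteq\Omega$ and $D(\cdot,x)$ is finite on this ball. Put $\lambda=\rho/\operatorname{diam}K$. Let $\gamma$ have duration $\tau$, and divide it into $N$ pieces of equal duration. Let $\omega_N$ be the largest diameter of the corresponding pieces of trajectory, so that $\omega_N\to0$. Put $\theta=\omega_N\tau/N$.

Consider one piece $\beta$, leading from $c$ to $c'$. We have $|R_c(c,\beta)|\leq\theta$. Since $D(c,c)=0$, inequality (\ref{eq:dissipation}) gives $D(c,c')\leq\theta$. For large $N$, Lemma \ref{lem:return} therefore applies to every piece. Let $\beta_k$ be the signals that it provides, put $c_k=c'\cdot\beta_k\to c$, and define the affine functions
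\[
\ell_k(v)=R_v(c,\beta)+R_v(c',\beta_k).
\]
By construction, $\ell_k(c)\geq-\theta$.

Fix $u\in K$, and let $v=c+\lambda(c-u)$. Then $v\in B(x,2\rho)$, so $D(v,x)$ is finite, and hence so is $D(v,c)$. By (\ref{eq:dissipation}) and lower semicontinuity,
\[
\limsup_k\ell_k(v)\leq D(v,c)-\liminf_kD(v,c_k)\leq0.
\]
As $\ell_k$ is affine, $\lambda\ell_k(u)=(1+\lambda)\ell_k(c)-\ell_k(v)$. Therefore
\[
\liminf_k\ell_k(u)\geq-(1+1/\lambda)\theta.
\]
Applying (\ref{eq:dissipation}) to $\beta_k$ gives $R_u(c,\beta)+D(u,c')\geq\ell_k(u)+D(u,c_k)$. Taking the lower limit, we obtain
\[
R_u(c,\beta)+D(u,c')\geq D(u,c)-(1+1/\lambda)\theta.
\]
This remains valid if values of $D(u,\cdot)$ are infinite. Chaining the $N$ inequalities gives
\[
R_u(x,\gamma)+D(u,x\cdot\gamma)\geq D(u,x)-(1+1/\lambda)\,\omega_N\tau.
\]
Let $N\to\infty$. The reverse inequality is (\ref{eq:dissipation}).
\end{proof}

\subsection{Recovering the regulariser}

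\begin{proof}[Proof of Theorem \ref{thm:rigid}]
Fix an orthonormal basis $b_1,\dots,b_d$ of $E$. For $y=\sum_iy_ib_i$, let $\gamma_y$ present $\operatorname{sign}(y_i)b_i$ for time $|y_i|$, in the order $i=1,\dots,d$. Then $Y(\gamma_y)=y$.

Given $x\in\Omega$, the map $\chi_x(y)=x\cdot\gamma_y$ is defined and continuous on a small open ball around $0$. On a small enough ball, Proposition \ref{prop:lossless} gives
\begin{equation}\label{eq:tilt}
D(u,\chi_x(y))=D(u,x)-\ip{y}{u}+a_x(y)\qquad\text{for all }u\in K,
\end{equation}
with $a_x(y)\in\R$. Since $D(\cdot,x)$ is finite near $x$, the point $\chi_x(y)$ determines $y$. By invariance of domain, $\chi_x$ is a homeomorphism onto an open neighbourhood of $x$.

Call $x,x'\in\Omega$ equivalent if $D(\cdot,x')$ is $D(\cdot,x)$ plus a real-valued affine function. By (\ref{eq:tilt}), the equivalence classes are open. Since $\Omega$ is connected, there is only one class.

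Fix $o\in\Omega$, and let $\varphi$ be the restriction of $D(\cdot,o)$ to $\Omega$. It is finite, because each $u\in\Omega$ is equivalent to $o$ and $D(u,u)=0$. Using $D(x,x)=0$ to determine the constant term, we find a unique $p(x)\in E$ with
\[
D(u,x)=\varphi(u)-\varphi(x)-\ip{p(x)}{u-x}\qquad\text{for all }u,x\in\Omega.
\]
The left side is positive for $u\neq x$. Hence $\varphi$ is strictly convex, and $p(x)$ is a subgradient at $x$.

Equation (\ref{eq:tilt}) gives $p(\chi_x(y))=p(x)+y$. So $p=p(x)+\chi_x^{-1}$ near $x$, and $p$ is continuous. Since
\[
0\leq D(u,x)\leq D(u,x)+D(x,u)=\ip{p(u)-p(x)}{u-x},
\]
the function $\varphi$ is $C^1$ with $\nabla\varphi=p$. Thus $D=D_\varphi$ on $\Omega\times\Omega$.

Now take any trajectory in $\Omega$, and consider
\[
\nabla\varphi(x(s))-\int_0^s\pi g(r)\,dr
\qquad\text{and}\qquad
D_\varphi(u,x(s))+\int_0^s\ip{g(r)}{u-x(r)}\,dr.
\]
Both are continuous in $s$. By Proposition \ref{prop:lossless}, both are constant on a right neighbourhood of each time. They are therefore constant, which proves (\ref{eq:mirror}) and (\ref{eq:exact}).

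Finally, if two regularisers satisfy (\ref{eq:mirror}), then the difference of their gradients is constant on the image of each $\chi_x$. It is therefore constant on $\Omega$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Part 1 follows from Proposition \ref{prop:passive} and Theorem \ref{thm:rigid}. In part 2, Theorem \ref{thm:rigid} shows that $\Phi$ is not passive, and Proposition \ref{prop:passive} gives the lower bound.
\end{proof}

For any mirror ascent dynamics, $\nabla\varphi$ is continuous and injective. By invariance of domain it is a homeomorphism onto an open subset of $E$; denote its inverse by $X$. The trajectory of $(x,\gamma)$ exists and equals $X(\nabla\varphi(x)+\int_0^s\pi g)$ for as long as the argument remains in $\nabla\varphi(\Omega)$. If the dynamics is complete on $\Omega$, then $\nabla\varphi(\Omega)=E$. In that case the dynamics is FTRL, since $X(y)$ maximises $\ip{y}{x}-\varphi(x)$ over $\Omega$.

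\subsection{Behaviour at the boundary}

Write $N_K(x)=\{v\in E:\ip{v}{u-x}\leq0\text{ for all }u\in K\}$ for the normal cone.

\begin{proposition}\label{prop:boundary}
Suppose that $\Phi$ is complete on $K$. Suppose also that its regulariser extends to a $C^2$ function near $K$, with positive definite Hessian on $K$. Then every trajectory is Lipschitz, and
\[
\nabla^2\varphi(x(s))\,\dot x(s)\in\pi g(s)-N_K(x(s))\qquad\text{for almost every }s.
\]
\end{proposition}

\begin{proof}
We first show that $D=D_\varphi$ on $\Omega\times K$. Lower semicontinuity gives $D\leq D_\varphi$ there.

For the reverse inequality, fix $x\in K$ and $c\in\Omega$. Let $g=\alpha\nabla^2\varphi(x)(c-x)$, with $\alpha>0$ small enough that $g\in\B$. Let $\tilde X$ be the local $C^1$ inverse of $\nabla\varphi$ at $x$. For $z\in K$ near $x$ and small $s>0$, we can write
\[
\tilde X(\nabla\varphi(z)+sg)=(1-\alpha s)z+\alpha s(c+w),
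\]
where $w\in E$ tends to $0$ as $z\to x$ and $s\to0$. The right side therefore lies in $\Omega$. For $z\in\Omega$ this curve is $\Phi^g_s(z)$, and by continuity the same is true for $z=x$. So the trajectory from $x$ enters $\Omega$ immediately. Applying (\ref{eq:dissipation}) to it and letting $s\downarrow0$ gives $D(u,x)\geq D_\varphi(u,x)$.

Now (\ref{eq:dissipation}) and the three-point identity for $D_\varphi$ show that, along any trajectory and for $a<b$,
\begin{equation}\label{eq:three}
\int_a^b\ip{g(s)}{u-x(s)}\,ds\leq\ip{\nabla\varphi(x(b))-\nabla\varphi(x(a))}{u-x(a)}-D_\varphi(x(a),x(b)).
\end{equation}
This holds for $u\in\Omega$, and hence for $u\in K$ by continuity.

The function $\varphi$ is $\mu$-strongly convex on $K$ for some $\mu>0$. Taking $u=x(a)$ gives
\[
\tfrac\mu2\|x(b)-x(a)\|^2\leq\int_a^b\|x(s)-x(a)\|\,ds.
\]
Apply this at a time in $[a,b]$ at which the distance from $x(a)$ is largest. That distance is then at most $2(b-a)/\mu$, so the trajectory is Lipschitz. At a point $a$ of differentiability, divide (\ref{eq:three}) by $b-a$ and let $b\downarrow a$ to obtain the inclusion.
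\end{proof}

For example, a no-regret rule with a complete limit on $K$ that follows the Euclidean gradient in $\Omega$ must, in that limit, project orthogonally at the boundary.

\section{On Learning Rules and their Regret}

\subsection{Differential equations \& examples}

\begin{proposition}\label{prop:smooth}
Let $\Phi$ be generated on $\Omega$ by $\dot x=F(x,g)$, where $F$ is locally Lipschitz in $x$ and $F(x,g)\neq0$ whenever $\pi g\neq0$. Then $\Phi$ is mirror ascent if and only if
\begin{equation}\label{eq:hessian}
F(x,g)=(\nabla^2\varphi(x))^{-1}\pi g
\end{equation}
for some $C^2$ function $\varphi$ with positive definite Hessian.
\end{proposition}

\begin{proof}
The chain rule shows that (\ref{eq:hessian}) implies (\ref{eq:mirror}). Conversely, for mirror ascent we have $X(y+s\pi g)=\Phi^g_s(X(y))$ for small $s\geq0$. The right derivative of $X$ in the direction $\pi g$ is therefore $F(X(y),g)$, which is continuous in $y$.

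A continuous function of one variable with a continuous right derivative is $C^1$. So $X$ has continuous partial derivatives, and $F(x,g)=X'(\nabla\varphi(x))\pi g$. By the hypothesis on $F$, the map $X'$ is invertible. The inverse function theorem shows that $\varphi$ is $C^2$ with Hessian $(X')^{-1}$, which is positive definite by convexity.
\end{proof}

\begin{corollary}\label{cor:ode}
Let $F:\Omega\times\B\to E$ be bounded and locally Lipschitz in $x$, and suppose that solutions of $\dot x=F(x,g)$ never leave $\Omega$. The following are equivalent, where regret is taken over piecewise constant payoff streams on $[0,\infty)$.
\begin{enumerate}
\item From every initial point, the regret against every $u\in K$ up to time $\tau$ is at most $o(\tau)$.
\item From every initial point, the regret against every $u\in\Omega$ is bounded above.
\item $F$ has the form (\ref{eq:hessian}).
\end{enumerate}
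\end{corollary}

\begin{proof}
Under (3), we have $\frac{d}{ds}D_\varphi(u,x(s))=-\ip{g(s)}{u-x(s)}$, which gives (2). Approximating $u\in K$ by points of $\Omega$ shows that (2) implies (1).

Assume (1). Constant payoff streams show that the dynamics is responsive. If it were not passive, Proposition \ref{prop:passive} would apply to the algorithm $x^{t+1}=\Phi^{g^t}_\eta(x^t)$. Holding each payoff vector of that adversary for time $\eta$ gives a stream whose regret at time $\eta T$ is at least
\[
\eta(\kappa T-C/\eta)-\eta^2T\sup\|F\|.
\]
For small $\eta$ this contradicts (1). Theorem \ref{thm:rigid} and Proposition \ref{prop:smooth} now give (3).
\end{proof}

Negative results on FTRL therefore extend to all no-regret dynamics in this class. For instance, if every player of a finite game uses one, then no fully mixed profile is asymptotically stable. Indeed, in the coordinates $y_i=\nabla\varphi_i(x_i)$ the velocity of $y_i$ does not depend on $y_i$. The flow thus preserves volume, as in \cite{FVL20}.

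In each example below, the limit is responsive and violates (\ref{eq:hessian}). Theorem \ref{thm:main}(2) then applies to any implementation as in Example \ref{ex:limit}.

\begin{example}[Non-Hessian metrics]
Let $K$ be full-dimensional and $F(x,g)=H(x)^{-1}g$, with $H$ a $C^1$ Riemannian metric. This is the limit of both natural gradient ascent and the method of \cite{GWS21}. Regret is linear unless $\partial_kH_{ij}=\partial_jH_{ik}$ throughout $\Omega$. In dimension at least two, this excludes every non-constant state-dependent learning rate, $H(x)=w(x)I$. Gradient ascent in coordinates $\theta$, where $x=q(\theta)$ for a $C^2$ diffeomorphism $q$ with Jacobian $J$, is the case $H=(JJ^\top)^{-1}$.
\end{example}

\begin{example}[Nonlinear responses]
Sign-based and normalised gradient steps are not linear in $g$, and neither are the Smith and Brown--von Neumann--Nash dynamics \cite{San10}. All have linear regret.
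\end{example}

\begin{example}[Softmax policy gradient]
Let $x$ be the softmax of $\theta$, normalised by $\sum_a\theta_a=0$. Softmax policy gradient, whose sampled version is the gradient bandit algorithm \cite{SB18}, has the limit $\dot\theta_a=x_a(g_a-\ip{g}{x})$. Hence
\[
g_1-g_2=\dot\theta_1/x_1-\dot\theta_2/x_2.
\]
If this were mirror ascent, the form $d\theta_1/x_1-d\theta_2/x_2$ would be the differential of $\ip{\nabla\varphi}{e_1-e_2}$, and so would be closed. For $n\geq3$, vary $\theta_1$ and $\theta_2$ while keeping $\theta_1+\theta_2+\theta_3$ and the other coordinates fixed. Closedness requires
\[
\frac{x_2-x_3}{x_1}+\frac{x_1-x_3}{x_2}=0,
\]
which fails when $x_1=x_2\neq x_3$. So the algorithm has linear regret against an adaptive adversary, for every sufficiently small step size.
\end{example}

\subsection{A characterisation of the replicator dynamics}

For each $n\geq2$, let $F_n$ be a dynamics on the simplex over $n$ actions that meets the standing hypotheses of Corollary \ref{cor:ode}. Call the family \textbf{consistent} if the following holds whenever payoffs are constant on a nonempty proper set $A$ of actions, and constant on its complement. The total weight $x_A$ evolves according to $F_2$ with these two payoffs.

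\begin{corollary}\label{cor:replicator}
A consistent family has no regret if and only if, for some $\lambda>0$ and all $n$,
\[
F_n(x,g)_a=\lambda x_a(g_a-\ip{g}{x}).
\]
\end{corollary}

\begin{proof}
The replicator dynamics is consistent, and is mirror ascent for a multiple of the negative entropy. For the converse, Corollary \ref{cor:ode} gives $F_n(x,g)=M_n(x)g$, with $M_n$ continuous and symmetric and $M_n\one=0$. We finish with an invariance argument in the style of \cite{Cen82}.

Consistency gives $\one_A^\top M_n(x)\one_A=m(x_A)$, for a continuous positive function $m$ on $(0,1)$ that does not depend on $n$. Put $b(p,r)=m(p+r)-m(p)-m(r)$. For disjoint nonempty sets $A,A'$ whose union is proper,
\[
2\,\one_A^\top M_n(x)\one_{A'}=b(x_A,x_{A'}).
\]
Taking $n=4$ shows that $b(p+q,r)=b(p,r)+b(q,r)$ whenever $p,q,r>0$ and $p+q+r<1$. By continuity $b$ is linear in its first argument. By symmetry, $b(p,r)=-2\lambda pr$ for a constant $\lambda$.

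For $n\geq3$ the off-diagonal entries of $M_n$ are therefore $-\lambda x_ax_{a'}$, and $M_n\one=0$ determines the diagonal. In particular $m(p)=\lambda p(1-p)$. This shows that $\lambda>0$, and also determines $M_2$.
\end{proof}

\section{Swap Regret \& the Cost of Memory}

Let $K$ be the simplex over $n$ actions, so that $E=\one^\perp$. Swap regret is regret against the fields $f(x)=Px-x$, where $P$ is a column-stochastic matrix. An algorithm has no swap regret if the condition in Definition \ref{def:alg} holds for each such field.

\subsection{Memoryless learners}

\begin{theorem}\label{thm:swap}
Let $n\geq3$. For every memoryless algorithm with a responsive limit, the conclusion of Lemma \ref{lem:repeat} holds for some field $f(x)=Px-x$. No memoryless algorithm with a limit has no swap regret.
\end{theorem}

\begin{proof}
Constant deviations are swap deviations. By Proposition \ref{prop:passive} and Theorem \ref{thm:rigid}, it therefore suffices to treat a passive and responsive limit, which is mirror ascent. Fix $c\in\Omega$, and an open ball $V\subseteq\nabla\varphi(\Omega)$ centred at $\nabla\varphi(c)$.

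We claim that, for some $b\in\{2,3\}$, the form $X_1(y)\,d(y_b-y_1)$ has non-zero integral over some closed polygon in $V$ based at the centre. Otherwise each form has a primitive $h_b$, with $\nabla h_b=X_1(y)(e_b-e_1)$. On the convex set $V$, the function $h_b$ then depends only on $y_b-y_1$, and hence so does $X_1$. The kernels of $y_2-y_1$ and $y_3-y_1$ together span $E$. So $X_1$ is constant on $V$, which is impossible because $X$ is an open map.

Orient the polygon so that the integral is positive, and let $\gamma$ traverse it at unit speed. For $x$ in a small ball $Q=B(c,\rho)$, the path $\nabla\varphi(x(s))$ is a translate of the polygon inside $V$. Therefore $x\cdot\gamma=x$, and $R_c(x,\gamma)=0$ by (\ref{eq:exact}). By continuity, the regret against the field $x_1(e_b-e_1)$ is positive on $Q$ if $\rho$ is small. For $\lambda\in(0,1)$, let
\[
f(x)=(1-\lambda)(c-x)+\lambda x_1(e_b-e_1).
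\]
This field has the form $Px-x$, and $R_f(x,\gamma)>0$ on $Q$. Outside $Q$ we have $\|f\|\geq(1-\lambda)\rho-\sqrt2\lambda$, which is positive for small $\lambda$. Lemma \ref{lem:repeat} applies.
\end{proof}

\subsection{Smooth learners with an internal state}

\begin{definition}
A \textbf{smooth learner with $m$ registers} has a state $z$ in a smooth $m$-dimensional manifold $Z$. It plays $\xi(z)\in K$ and evolves by $\dot z=W(z)g$. Here $\xi$ and $W$ are smooth, $W(z)$ is linear, and solutions exist for all time. Its \textbf{response} at $z$ is the linear map $M(z)=\xi'(z)W(z)$, restricted to $E$.
\end{definition}

Such equations are the small-step limits of updates $z^{t+1}=A(z^t,\eta g^t)$, with $A$ smooth and $A(z,0)=z$. Multiplicative weights has $n-1$ registers and an invertible response. We use the orbit theorem \cite{Sus73}: the set reached from a point by composing flows of a family of smooth vector fields, forwards and backwards in time, is an immersed submanifold to which the fields and their Lie brackets are tangent.

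\begin{theorem}\label{thm:registers}
Suppose that a smooth learner starts at a state $z_0$ with invertible response, and has swap regret at most $o(\tau)$ on every piecewise constant payoff stream. Then $m\geq n(n-1)/2$. There is such a learner with $m=n(n-1)$.
\end{theorem}

\begin{proof}
Use only payoff vectors in $E$. To a signal starting at $z_0$, associate the matrix
\[
G=\int g(s)\,\xi(z(s))^\top ds.
\]
The regret against moving action $a$ to action $b$ is $G_{ba}-G_{aa}$.

Suppose that the signal returns the state to $z_0$. Repeating it shows that $G_{ba}-G_{aa}\leq0$ for all $a,b$. Presenting the negatives of its payoff vectors in reverse order retraces the trajectory and gives the matrix $-G$. So these differences are zero. Each column of $G$ is then constant and lies in $E$, which gives $G=0$. By following one signal and reversing another, we conclude that any two signals from $z_0$ with the same final state have the same matrix.

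On $Z\times\R^{n\times n}$, consider the vector fields
\[
V_g(z,G)=\bigl(W(z)g,\ g\,\xi(z)^\top\bigr),\qquad g\in E\cap\B.
\]
Let $O$ be the orbit of $(z_0,0)$. We have just shown that the projection $O\to Z$ is injective. It is continuous, so invariance of domain gives $m\geq\dim O$.

Write $x=\xi(z_0)$, and extend $M=M(z_0)$ by zero on $E^\perp$. At $(z_0,0)$, the matrix components of $V_g$ and $[V_g,V_h]$ are
\[
gx^\top\qquad\text{and}\qquad(hg^\top-gh^\top)M^\top.
\]
The matrix components of tangent vectors to $O$ therefore include all $gx^\top+AM^\top$, where $g\in E$ and $A$ is an antisymmetric operator on $E$.

Suppose that such a matrix vanishes. Multiplying it by $\one$ gives $g=0$, since $x^\top\one=1$ and $M^\top\one=0$. Then $A=0$, because $M$ is invertible on $E$. Hence
\[
m\geq\dim O\geq(n-1)+\binom{n-1}{2}=\frac{n(n-1)}2.
\]

The upper bound is the construction of Blum and Mansour \cite{BM07}. Keep vectors $z_1,\dots,z_n\in E$, initially zero, and let $p_a$ be the softmax of $z_a$. Play the unique distribution $x$ with $x=\sum_ax_ap_a$, which depends smoothly on the state. Update by $\dot z_a=x_a\pi g$. For any map $\sigma$ on actions, the regret is
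\[
\sum_a\int x_a\ip{g}{e_{\sigma(a)}-p_a}\,ds\leq n\log n,
\]
by the continuous-time bound for multiplicative weights. The response at the initial state is $n^{-2}$ times the identity on $E$.
\end{proof}

\section{Further Directions \& Extensions}

For memoryless rules with a continuous-time limit, the absence of regret leaves only the choice of a regulariser in the interior. Our results concern small step sizes and worst-case payoffs. They do not rule out the use of other rules for a fixed objective or in particular games. We close with three questions that we have not resolved.

\subsubsection*{Self-play}

Our adversary can present arbitrary payoff streams. Opponents who use the learner's own rule are more constrained.
\begin{center}
\emph{If the time averages of a memoryless rule approach the coarse correlated equilibria in every finite game, must the rule be mirror ascent?}
\end{center}

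\subsubsection*{Stability of the classification}

The constant $\kappa$ in Theorem \ref{thm:main} comes from a single signal that violates passivity. We do not relate it to a distance from the class of mirror ascent dynamics.
\begin{center}
\emph{How close to mirror ascent must a rule be if its average regret is at most $\epsilon$?}
\end{center}

\subsubsection*{The exact cost of swap regret}

Theorem \ref{thm:registers} leaves a factor of two. It concerns regret that vanishes for one fixed smooth learner, so it does not apply to the multi-scale algorithms of \cite{DDFG24,PR24}, whose state depends on the target accuracy.
\begin{center}
\emph{What is the least number of registers of a smooth learner with no swap regret?}
\end{center}

\end{document}
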